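\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Th}{\Theta}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

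\title[The SU(3) Casson invariant of Brieskorn spheres]
{The SU(3) Casson Invariant of Brieskorn spheres via the circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boden, Herald and Kirk that
determines what each component of the flat moduli space of a Brieskorn
sphere contributes to the integer valued $SU(3)$ Casson invariant. The
circle action shows that, at a singular point, the Chern-Simons function
reduces to a multiple of the square of an indefinite Hermitian form on
$\CC^2$. The contributions then follow from the Poincar\'e-Hopf theorem.
\end{abstract}
\maketitle

\section{Introduction}

In this article we give a short proof of the main theorem of Boden,
Herald and Kirk \cite{BHK2}, which reads off the invariant $\tau_{SU(3)}$
of a Brieskorn homology sphere $\Si=\Si(p,q,r)$ from its representation
variety $R(\Si,SU(3))$.

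The invariant was defined in \cite{BHK1}, building on \cite{T,BH1}. It is
a signed count of irreducible critical orbits of a perturbed Chern-Simons
function, corrected by a spectral flow term at each reducible one.
Bott-Morse components of the critical set were treated in \cite{BH2}, but
when $p,q,r>2$ some components are not Bott-Morse, even equivariantly.
To handle them, Boden, Herald and Kirk remove a singular fiber from
$\Si$, describe the $SU(3)$ representation variety of the complement,
solve the equations for a special perturbation supported near the fiber,
and compute the correction term by a splitting theorem for spectral flow.
We know of no other proof. The one given here needs none of these four
steps and uses no result of \cite{BHK2}.

There are four further sections. Section \ref{s2} finds a normal form for
the Chern-Simons function, Section \ref{s3} chooses a perturbation,
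Section \ref{s4} determines the signs, and Section \ref{s5} does the
count. We first state the theorem and outline the argument.

Every component of $R(\Si,SU(3))$ is a point or a topological 2-sphere
\cite{B,Ha}, and contains at most one reducible class (Proposition
\ref{coho}). Apart from the trivial representation, there are therefore
four possibilities, named as in \cite{BHK2}.

\begin{description}
\item[Type Ia] A single irreducible class.
\item[Type IIa] A 2-sphere of irreducible classes.
\item[Type Ib] A single nontrivial reducible class.
\item[Type IIb] A {\em pointed 2-sphere}, that is, a 2-sphere containing
exactly one reducible class.
\end{description}

\medskip\noindent
{\bf Theorem.} {\it The contribution of a component of $R(\Si,SU(3))$ to
$\tau_{SU(3)}(\Si)$ is $+1$ for Type Ia, $+2$ for Type IIa, $0$ for Type
Ib, and $+2$ for Type IIb.}
\medskip

The results of \cite{B,Ha} serve only to show that the list is complete.
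We prove directly that an isolated reducible class contributes $0$ and
that every other component contributes its Euler characteristic (Theorem
\ref{main}).

The main case is Type IIb. At the reducible point, the Kuranishi method
reduces the Chern-Simons function to a $U(1)$-invariant function on
$\CC^2$. Using the circle action on $\Si$, we show that in suitable
coordinates this function is a multiple of $(\Re\, z_1\bar z_2)^2$. It is
therefore constant along the flow $(e^sz_1,e^{-s}z_2)$. We add a small
multiple of a function close to $|z_1|^2-|z_2|^2$, which increases along
this flow. The origin is then the only critical point nearby, and it has
index two, so its correction term vanishes. On the 2-sphere itself the
added function behaves as if the reducible point were a regular point, so
its critical points count to $\chi(S^2)=2$.

Several ideas come from earlier work. That the Chern-Simons action on a
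Seifert manifold can be rewritten as the square of a moment map is due to
Beasley and Witten \cite{BW}; Theorem \ref{normal} is a local, finite
dimensional form of their idea. The cone it produces is of the kind
familiar from Goldman and Millson \cite{GM}. The cohomology count is
classical (cf.~\cite{FS}), and the quaternionic symmetry we use appears
in \cite{BHK1}. Lemma \ref{jets} is a variant of the abundance theorem of
\cite{BH1}, and Lemmas \ref{kur} and \ref{sf} are standard
(cf.~\cite{T,BH2}). Proposition \ref{even} is due to Boden \cite{B}. We
reprove it by deforming to a complex linear operator, as Donaldson
\cite{D} did to orient moduli spaces over K\"ahler surfaces.

\bigskip\noindent
{\bf Notation.} We write $\pi=\pi_1(\Si)$ and identify $R(\Si,SU(3))$
with the compact moduli space $\cM$ of flat connections. Its irreducible
part is $\cM^*$, and $\Th$ is the trivial connection. The space of
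$su(3)$-valued $i$-forms is $\Om^i$, with $L^2$ inner product
$\langle\cdot,\cdot\rangle$, and connections are completed in $L^2_1$.
Dimensions, indices and spectral flows are counted over $\RR$.

\section{Flat SU(3) connections on Brieskorn spheres}\label{s2}

In this section, we describe the Chern-Simons function near each flat
connection.

\subsection{Cohomology calculations}

The manifold $\Si$ is Seifert fibered by a circle action, with nonzero
Euler number. Setting $(p_1,p_2,p_3)=(p,q,r)$, we have
$$\pi=\langle x_1,x_2,x_3,h \mid h \text{ central},\
x_i^{p_i}=h^{n_i},\ x_1x_2x_3=1\rangle$$
for some integers $n_i$, where $h$ is the class of a regular fiber.

By Schur's lemma, an irreducible representation sends $h$ to a central
element. Since $\pi$ is perfect, a nontrivial reducible $SU(3)$
representation is conjugate to $\be\oplus1$ with $\be\colon\pi\to SU(2)$
irreducible, and then $\be(h)=\pm I$. We always represent it by an
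$SU(2)\times\{1\}$ connection. The coefficients split as
$su(3)=su(2)\oplus\RR\oplus\CC^2$, where $\CC^2$ is the off-diagonal
block. The stabilizer $\{\diag(\zeta,\zeta,\zeta^{-2})\}\cong U(1)$ acts
on $\CC^2$ by $\zeta^3$.

\begin{defn}
A flat connection is {\em singular} if its holonomy is $\be\oplus 1$ with
$\be$ irreducible and $\be(h)=I$.
\end{defn}

\begin{prop}\label{coho}
Let $A$ be a reducible flat connection. If $A$ is singular, then
$H^1_A(\Si;su(3))=H^1_A(\Si;\CC^2)\cong\CC^2$. Otherwise
$H^1_A(\Si;su(3))=0$. There are finitely many reducible orbits, and no
two lie in the same component of $\cM$.
\end{prop}

\begin{proof}
Since $H^1(\Si;\RR)=0$, only the coefficients $su(2)$ and $\CC^2$,
twisted by an irreducible $\be$, need attention. Let $V$ be an orthogonal
representation of $\pi$ with $V^\pi=0$, and let $c$ be a 1-cocycle. As
$h$ is central, $(1-h)c(\ga)=(1-\ga)c(h)$ for all $\ga$. If $h$ acts by
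$-1$, this says that $c$ is a coboundary.

If $h$ acts trivially, it says that $c(h)=0$. Cocycles then correspond to
triples $c_i=c(x_i)\in(V^{x_i})^\perp$ with $c_1+x_1c_2+x_1x_2c_3=0$. The
left side maps onto $V$, since a vector orthogonal to its image is fixed
by $x_1$ and $x_2$. Hence
$$\dim H^1(\pi;V)=\textstyle\sum_i\codim V^{x_i}-2\dim V.$$
No $\be(x_i)$ is central, for otherwise $\be$ would be abelian. So the
formula gives $6-6=0$ for $su(2)$, and $12-8=4$ for $\CC^2$ when
$\be(h)=I$.

Finally, every $SU(3)$ representation kills $h^6$. The traces of
$x_1,x_2,x_3$ therefore take finitely many values on $\cM$, and are
constant on components. These traces determine an $SU(2)$ representation
up to conjugacy.
\end{proof}

\subsection{Gauge theory preliminaries}

Scale the Chern-Simons function $cs$ so that its gradient at $B$ is
$*F_B$, and let $f$ be an admissible perturbation
\cite[Definition 2.1]{BH1}. Those we use are gauge invariant, with
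gradient a smooth map $L^2_1\to L^2$. Let $\cM_f$ be the set of critical
orbits of $cs+f$. The union of the $\cM_{tf}$ over $|t|\le1$ is compact,
so any neighborhood of $\cM$ contains $\cM_{tf}$ for small $t$. (For
these facts, see \cite[\S8]{T} and \cite[\S2]{BH1}.) A critical point $B$
is {\em regular} if the Hessian of $cs+f$ at $B$ has kernel $\im d_B$.

Fix a flat connection $A$, with stabilizer $\Ga$, and let $H^0$ and $H$
be its spaces of harmonic 0-forms and 1-forms. The slice at $A$ is
$\ker d_A^*=H\oplus\im d_A^*$, and $*d_A$ is invertible on the second
summand. By the implicit function theorem, for small
$(z,t)\in H\times\RR$ there is a unique small $w\in\im d_A^*$ such that
the gradient of $cs+tf$ at
$$A_{z,t}=A+z+w$$
is $d_A$-closed. The connection $A_z=A_{z,0}$ does not depend on $f$. It
depends smoothly on $z$ in every Sobolev norm, and $A_z=A+z+O(|z|^2)$.
Define the $\Ga$-invariant function
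$$g_t(z)=(cs+tf)(A_{z,t})-cs(A).$$
Closed forms are orthogonal to $\partial w/\partial t$, so
$\partial g_t/\partial t=f(A_{z,t})$. Thus
\begin{equation}\label{expand}
g_t=g_0+t\rho_t,\qquad \rho_0(z)=f(A_z),
\end{equation}
where $\rho_t(z)$ is $\Ga$-invariant and smooth in $(z,t)$. We call this
construction the {\em chart} at $A$.

\begin{lem}\label{kur}
The map $z\mapsto[A_{z,t}]$ identifies the critical points of $g_t$,
modulo $\Ga$, with the points of $\cM_{tf}$ near $[A]$. A critical point
$z$ fixed by $\Ga$ is nondegenerate if and only if $A_{z,t}$ is regular.
\end{lem}

\begin{proof}
By construction, the critical points of $g_t$ correspond to those of the
restriction of $cs+tf$ to the slice, and the Hessians have isomorphic
kernels. For $B$ near $A$ we have $\Om^1=\ker d_A^*+\im d_B$, so by gauge
invariance these are critical points of $cs+tf$ itself. The first claim
now follows from the slice theorem. If $\Ga$ fixes $z$, then it fixes
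$B=A_{z,t}$. Hence $\ker d_B=H^0$ and the sum above is direct, which
gives the second claim.
\end{proof}

\subsection{The circle action}

Let $\xi$ generate the circle action on $\Si$. Since the Euler number is
nonzero, there is an invariant 1-form $\eta$ with $\eta(\xi)=1$ such that
$d\eta$ is a nonzero constant multiple of the area form of the base
orbifold. Give $\Si$ the metric $\eta^2+(\text{metric of the base})$.
Then
$$*d\eta=\ka\eta$$
for a constant $\ka\ne0$. Write elements of $\Om^1$ as $\phi\eta+b$,
where $\phi\in\Om^0$ and $b$ is {\em horizontal}, meaning $b(\xi)=0$. The
rotation $Jb=*(\eta\wedge b)$ is an orthogonal complex structure on
horizontal forms.

For any connection $B$, put $L=\iota_\xi d_B+d_B\iota_\xi$. This operator
is skew-adjoint and commutes with $J$. For $\psi\in\Om^0$, let $\de\psi$
be the horizontal part of $d_B\psi$. Then
\begin{equation}\label{blocks}
\begin{split}
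d_B\psi&=(L\psi)\eta+\de\psi,\\
d_B^*(\phi\eta+b)&=-L\phi+\de^*b,\\
*d_B(\phi\eta+b)&=(\ka\phi+\de^*Jb)\eta-J\de\phi+JLb.
\end{split}
\end{equation}
Here the term $\de^*Jb$ is obtained from $-J\de\phi$ by the symmetry of
$*d_B$, and the others come directly from the definitions.

Now take $B=A$ flat, and either irreducible or singular. The holonomy of
$h$ is central, so parallel transport along the fibers lifts the circle
action to the adjoint bundle. The induced action on forms has generator
$L$, and it preserves $d_A$, $*$ and the bracket. We call a form {\em
invariant} if $L$ kills it. By \eqref{blocks}, the equation
$d_A^2\psi=0$ gives
\begin{equation}\label{dJd}
\de^*J\de\psi=0\quad\text{for invariant }\psi\in\Om^0.
\end{equation}

\begin{lem}\label{closed}
An invariant form $\phi\eta+b$ is $d_A$-closed if and only if $\phi=0$
and $\de^*Jb=0$. The elements of $H$ are invariant and horizontal, and
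$JH=H$.
\end{lem}

\begin{proof}
By \eqref{blocks}, closedness means $\de\phi=0$ and $\ka\phi+\de^*Jb=0$.
Pairing the second equation with $\phi$ gives $\phi=0$. If $z\in H$, then
$Lz=d_A\iota_\xi z$ is harmonic and exact, hence zero. So $H$ consists of
the invariant horizontal forms $b$ with $\de^*b=\de^*Jb=0$.
\end{proof}

\subsection{The normal form}

The next result is the heart of the proof.

\begin{thm}\label{normal}
Let $A$ be a flat connection.
\begin{enumerate}
\item[(i)] If $A$ is irreducible, then $g_0=0$ and every $A_z$ is flat.
\item[(ii)] If $A$ is singular, then $F_{A_z}=O(|z|^3)$, and there are
smooth $\Ga$-equivariant coordinates $(z_1,z_2)\in\CC^2$ near $0\in H$ in
which
$$g_0=-\tfrac{\ka}{2}\,(\Re\,z_1\bar z_2)^2.$$
\end{enumerate}
\end{thm}

\begin{proof}
Write $A_z=A+\phi\eta+b$. The circle fixes $z$ and preserves the equation
defining $A_z$, so $\phi$ and $b$ are invariant by uniqueness. Locally,
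write $b=b_1\theta+b_2J\theta$ with $\theta$ a real horizontal 1-form of
unit length. For any invariant $\phi$ and $b$, equation \eqref{blocks}
gives
\begin{equation}\label{curv}
*F_{A+\phi\eta+b}=(\ka\phi+\mu(b))\,\eta-J(\de\phi+[b,\phi]),
\qquad \mu(b)=\de^*Jb+[b_1,b_2].
\end{equation}
The form $*F_{A_z}$ is invariant and $d_A$-closed, so Lemma \ref{closed}
yields
\begin{equation}\label{two}
\ka\phi+\mu(b)=0\qquad\text{and}\qquad\de^*(\de\phi+[b,\phi])=0.
\end{equation}
Integrate the gradient \eqref{curv} along the segment from $A$ to $A+b$
and then along the segment from $A+b$ to $A_z$. The first contributes
nothing, since there the gradient is a multiple of $\eta$. Hence
\begin{equation}\label{square}
g_0(z)=\tfrac\ka2\|\phi\|^2+\langle\mu(b),\phi\rangle
=-\tfrac\ka2\|\phi\|^2.
\end{equation}

On invariant 0-forms, the operator $\psi\mapsto\de^*(\de\psi+[b,\psi])$
is a small perturbation of $d_A^*d_A$, and its image is still orthogonal
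to $H^0$. It therefore restricts to an isomorphism between the orthogonal
complements of $H^0$ in $L^2_2$ and in $L^2$. So its kernel has the
dimension of $H^0$ and varies smoothly with $z$. By \eqref{two}, this
kernel contains $\phi$. If $A$ is irreducible, then $\phi=0$, and (i)
follows from \eqref{curv}--\eqref{square}.

If $A$ is singular, the kernel is spanned by a unit vector $\si_z$
depending smoothly and equivariantly on $z$, and $\si=\si_0$ is a real
multiple of $\diag(i,i,-2i)$. Thus $\phi=m(z)\si_z$ for a smooth
$\Ga$-invariant function $m$, and $g_0=-\frac\ka2m^2$. Pairing the first
equation of \eqref{two} with $\si$ gives
$$\ka\, m(z)\langle\si_z,\si\rangle=-\langle[b_1,b_2],\si\rangle
=-\tfrac12\langle[\si,Jb],b\rangle.$$
Since $b=z+O(|z|^2)$, it follows that
$$m(z)=-\tfrac1{2\ka}Q(z)+O(|z|^3),\qquad
Q(z)=\langle[\si,Jz],z\rangle.$$
In particular $*F_{A_z}=-m(z)J(\de\si_z+[b,\si_z])=O(|z|^3)$, because
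$\de\si=0$.

By Lemma \ref{closed} and Proposition \ref{coho}, the operators $J$ and
$[\si,\cdot\,]$ are automorphisms of $H\cong\CC^2$. They are skew and
commute, so their product is symmetric and $Q$ is nondegenerate. Being
$\Ga$-invariant, $Q$ is a Hermitian form. Let
$j=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\oplus1$.
The automorphism $X\mapsto j\bar Xj^{-1}$ of $su(3)$ fixes $su(2)$
pointwise and negates $\si$, so it acts on $H$ and carries $Q$ to $-Q$.
Hence $Q$ has complex signature $(1,1)$, and $-Q/2\ka=\Re\,z_1\bar z_2$
in suitable complex linear coordinates.

The equivariant Morse lemma \cite[Lemma 4.1]{W} says that a function
invariant under a linear action of a compact group, with a nondegenerate
critical point of value $0$ at the origin, equals its quadratic part
after an equivariant change of coordinates. Applying it to $m$ proves
(ii).
\end{proof}

At a singular connection we use these coordinates from now on, with
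$|z|^2=|z_1|^2+|z_2|^2$. The Hopf map
$$(y_1,y_2,y_3)=(|z_1|^2-|z_2|^2,\ \Im\,z_1\bar z_2,\ \Re\,z_1\bar z_2)$$
is a homeomorphism $\CC^2/\Ga\to\RR^3$, and a diffeomorphism away from
the origin. The critical set of $g_0$ is $\{y_3=0\}$, so Lemma \ref{kur}
and Proposition \ref{coho} give the following.

\begin{cor}\label{structure}
The space $\cM^*$ is a smooth manifold whose tangent space at $[A]$ is
$H$. Each singular orbit is the center of an open disk in $\cM$ with
coordinates $(y_1,y_2)$, and the punctured disk is a smooth chart of
$\cM^*$. All other reducible orbits are isolated. \qed
\end{cor}

\section{Perturbations}\label{s3}

In this section, we find a perturbation that is close to $y_1$ at each
singular orbit, and we determine its effect there.

\subsection{Trace functions}

Given $u=\sum c_\ga\ga$ in the group algebra $\CC[\pi]$, represent each
$\ga$ that occurs by an embedded solid torus $S^1\times D^2\subset\Si$.
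Let $\hol_\ga(x,B)$ be the holonomy of $B$ around $S^1\times\{x\}$, and
set
$$f_u(B)=\Re\sum_\ga c_\ga\int_{D^2}\tr\hol_\ga(x,B)\,\nu(x)\,dx,$$
where $\nu$ is a radial bump function of integral one. A {\em trace
function} is a finite real linear combination of such functions. Trace
functions are admissible in the sense of \cite[Definition 2.1]{BH1}. If
$B$ is flat with holonomy $\al$, extended linearly to $\CC[\pi]$, then
$f_u(B)=\Re\tr\al(u)$.

\begin{lem}\label{jets}
Let $A$ be a flat connection.
\begin{enumerate}
\item[(i)] If $A$ is irreducible, the differentials of trace functions
span the dual of $H$.
\item[(ii)] If $A$ is singular and $\ell\colon H\to\CC$ is complex
linear, there is a trace function $f$ with $f(A_z)=|\ell(z)|^2+O(|z|^3)$,
and with $f(A'_z)=O(|z|^3)$ at every other singular orbit $[A']$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\al\colon\CC[\pi]\to M_3(\CC)$ be the holonomy of $A$, let $K$ be
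its kernel, and let $\dot\al_z$ be its derivative in the direction
$z\in H$. This is a derivation, so
\begin{equation}\label{ideal}
\dot\al_z(uku')=\al(u)\dot\al_z(k)\al(u')\quad\text{for }k\in K.
\end{equation}
If $z\neq0$, then $\dot\al_z(K)\ne0$. For otherwise $\dot\al_z$ descends
to the semisimple algebra $\al(\CC[\pi])$, on which every derivation into
a bimodule is inner. The cocycle
$\ga\mapsto\dot\al_z(\ga)\al(\ga)^{-1}$ corresponding to $z$ would then
be a coboundary in $M_3(\CC)$, hence in the direct summand $su(3)$.

If $A$ is irreducible, then $\al$ is onto by Burnside's theorem. So for
$z\ne0$, the derivative $df_{ku}(z)=\Re\tr(\dot\al_z(k)\al(u))$ is
nonzero for some $k\in K$ and some $u$. This proves (i).

If $A$ is singular, then $\al$ has image $M_2(\CC)\oplus\CC$, and
$\dot\al_z$ takes values in the off-diagonal blocks. For $k\in K$, let
$\ell_k(z)$ be the $(1,3)$ entry of $\dot\al_z(k)$. It is complex linear
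in $k$, and also in $z$ by $\Ga$-equivariance. The involution
$(\sum c_\ga\ga)^*=\sum\bar c_\ga\ga^{-1}$ preserves $K$, and
$\dot\al_z(k^*)=\dot\al_z(k)^*$. Using this and \eqref{ideal}, we can
move any nonzero entry of $\dot\al_z(k)$ to position $(1,3)$. So the
$\ell_k$ form a vector space of functionals with no common zero except
$0$, and therefore $\ell=\ell_k$ for some $k$.

The finitely many $\be$'s and the trivial character are inequivalent
irreducible representations. By the density theorem, there are
$e_1,e_3\in\CC[\pi]$ such that $\al(e_i)$ is the matrix unit $E_{ii}$,
and $\al'(e_1)=0$ for the holonomy $\al'$ of every other singular orbit.
Put $u=e_1^2ke_3$. Then
$$\al(u)=\al'(u)=0,\qquad\dot\al_z(u)=\ell(z)E_{13},\qquad
\dot\al'_z(u)=0.$$
Since $F_{A_z}=O(|z|^3)$, the holonomies of $A_z$ around homotopic based
loops agree up to $O(|z|^3)$. To this order they define a unitary
representation $\al_z$ of $\pi$, with $\al_z(u)=\dot\al_z(u)+O(|z|^2)$.
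Thus
$$f_{u^*u}(A_z)=\tr\big(\al_z(u)^*\al_z(u)\big)+O(|z|^3)
=|\ell(z)|^2+O(|z|^3).$$
The same computation at $A'$ gives $O(|z|^3)$.
\end{proof}

\subsection{The perturbation near a singular orbit}

In the chart at a singular orbit, consider the vector field
$v(z_1,z_2)=(z_1,-z_2)$. Its flow preserves $z_1\bar z_2$. Hence
$vg_0=0$, and $v$ projects to $2|z|^2\,\partial/\partial y_1$ under the
Hopf map. A $\Ga$-invariant function $\rho$ on a ball about $0$ has
$d\rho(0)=0$, so
\begin{equation}\label{stable}
|v\rho|\le\|\rho\|_{C^2}\,|z|^2.
\end{equation}

\begin{prop}\label{choice}
There is a trace function $f$ such that
\begin{enumerate}
\item[(i)] $v\rho_0\ge|z|^2$ near each singular orbit, where
$\rho_0(z)=f(A_z)$, and
\item[(ii)] $f|_{\cM^*}$ is a Morse function with finitely many critical
points.
\end{enumerate}
\end{prop}

\begin{proof}
The coordinates $z_1,z_2$ are equivariant, so their differentials at $0$
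are complex linear. By Lemma \ref{jets}(ii), we can arrange that
$\rho_0=y_1+O(|z|^3)$ at all singular orbits simultaneously. Then
$v\rho_0\ge\frac32|z|^2$ on small closed balls. By Corollary
\ref{structure}, the part of $\cM^*$ outside the interiors of these balls
is compact. By Lemma \ref{jets}(i), the differentials of finitely many
trace functions span the cotangent spaces along it. By Sard's theorem,
adding a generic small combination of them makes $f$ Morse there. If the
combination is small enough, then (i) holds on the balls by
\eqref{stable}. Thus $\partial f/\partial y_1>0$ on the punctured disks,
which consequently contain no critical points.
\end{proof}

\begin{prop}\label{effect}
For this $f$ and small $t>0$, the only critical point of $g_t$ in a fixed
small ball of the chart at a singular orbit is $z=0$. It is nondegenerate
of index two.
\end{prop}

\begin{proof}
By \eqref{expand}, and \eqref{stable} applied to $\rho_t-\rho_0$, we have
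$$vg_t=t\,v\rho_t\ge\tfrac t2|z|^2.$$
So no $z\neq0$ is critical, while $0$ is critical by $\Ga$-invariance.
The quadratic part $P$ of $g_t$ satisfies the same inequality. On the
plane $z_2=0$ we have $vP=2P$, and on the plane $z_1=0$ we have $vP=-2P$.
Hence $P$ is positive definite on the first and negative definite on the
second.
\end{proof}

\section{Spectral flow arguments}\label{s4}

The signs in $\tau_{SU(3)}$ come from the self-adjoint operator
$$D_{B,f}(\psi,a)=(d_B^*a,\ d_B\psi+*d_Ba+\Hess f(B)a)$$
on $\Om^0\oplus\Om^1$. If $A$ is flat and $B$ is a critical point of
$cs+f$, then $SF(A,B)$ denotes the spectral flow from $D_A=D_{A,0}$ to
$D_{B,f}$. As in \cite{BHK1}, zero modes at either end count as positive,
which makes spectral flow additive. For reducible $A$ and $B$, we write
$SF_{\CC^2}(A,B)$ for the part coming from $\CC^2$-valued forms.

\subsection{Spectral flow within a chart}

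\begin{lem}\label{sf}
In the chart at $A$, let $z$ be a nondegenerate critical point of $g_t$
fixed by $\Ga$, and let $B=A_{z,t}$. If $(z,t)$ is small, then
$SF(A,B)=-\ind_z g_t$. If $A$ is nontrivial and reducible, this also
equals $SF_{\CC^2}(A,B)$.
\end{lem}

\begin{proof}
All the operators below kill $H^0$, so we work on its orthogonal
complement, where $\ker D_A=H$. Then $-SF(A,B)$ is the number of small
negative eigenvalues of $D_{B,tf}$. Let $S$ be the Hessian of $cs+tf$ at
$B$, and consider
$$(\psi,a)\mapsto(d_{B'}^*a,\ d_{B'}\psi+Sa)$$
as $B'$ moves linearly from $B$ to $A$. These operators are invertible.
Indeed, $d_B^*S=0$, so an element of the kernel has $d_B^*d_{B'}\psi=0$,
whence $\psi=0$. By regularity, $a\in\im d_B\cap\ker d_{B'}^*=0$.

So we may count at $B'=A$. The number of small negative eigenvalues is
the index of the Schur complement on $H$. Eliminating the other variables
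imposes $d_A^*a=0$ and requires $Sa$ to be $d_A$-closed. These are the
linearized equations for $A_{z,t}$, so the Schur complement is
$\Hess g_t(z)$. For the last claim, note that $H$ consists of
$\CC^2$-valued forms by Proposition \ref{coho}.
\end{proof}

\subsection{Spectral flow to an irreducible flat connection}

\begin{prop}\label{even}
If $A$ is flat and irreducible, then $SF(\Th,A)$ is even.
\end{prop}

\begin{proof}
For any connection $B$, equation \eqref{blocks} shows that $D_B=D^1_B$,
where
$$D^s_B(\psi,\phi,b)=(\de^*b-L\phi,\ \ L\psi+s\ka\phi+\de^*Jb,\ \
\de\psi-J\de\phi+JLb).$$
We compute the spectral flow along the path
$D^1_\Th\to D^0_\Th\to D^0_A\to D^1_A$. On the first leg, the operators
are sums of $\dim su(3)=8$ identical copies. On the second, they commute
with the complex structure $(\psi,\phi,b)\mapsto(\phi,-\psi,Jb)$. So both
legs have even spectral flow.

On the third leg, the operators $D_A^s$ commute with the circle action.
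On the orthogonal complement of the invariant forms, their eigenspaces
are real representations of the circle without fixed vectors, and so are
even dimensional. An invariant element of $\ker D^s_A$ satisfies
$\de\psi=J\de\phi$. By \eqref{dJd} both sides vanish, so $\psi=\phi=0$ by
irreducibility. The kernel on invariant forms is thus independent of $s$,
and these forms contribute no spectral flow.
\end{proof}

\section{Applications}\label{s5}

\subsection{The integer valued SU(3) Casson invariant}

Let $f$ be a small admissible perturbation for which every point of
$\cM_f$ is regular. Since $\cM$ has finitely many reducible orbits, the
definition in \cite[Theorem 4]{BHK1} reads
\begin{equation}\label{tau}
\tau_{SU(3)}(\Si)=\sum_{[B]\in\cM_f^*}(-1)^{SF(\Th,B)}
+\frac14\sum_{[B]\in\cM_f^{\rm red}}
\pm\big(2SF_{\CC^2}(\widehat B,B)+\dim H^1_{\widehat B}(\Si;\CC^2)\big).
\end{equation}
The sums run over the irreducible and the nontrivial reducible orbits,
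and $\widehat B$ is a reducible flat connection close to $B$. The sign
$\pm$ is determined by the parity of $SF(\Th,B)$. We do not need it,
because every term of the second sum will vanish.

By \cite{BH1,BHK1}, the right side is independent of $f$ and of the
metric. The {\em contribution} of a component $C$ of $\cM$ is the sum of
the terms with $[B]$ near $C$. It too is independent of these choices,
since the cobordism used to prove invariance stays in a small
neighborhood of $\cM$ and so splits into one piece for each component.

\begin{thm}\label{main}
An isolated reducible orbit contributes $0$ to $\tau_{SU(3)}(\Si)$, and
every other component $C$ of $\cM$ contributes $\chi(C)$. In particular,
components of Types Ia, IIa, Ib and IIb contribute $+1$, $+2$, $0$ and
$+2$.
\end{thm}

\begin{proof}
Take $f$ from Proposition \ref{choice}. Cover $\cM$ by finitely many
charts, each so small that its closure contains no reducible flat orbit
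and no critical point of $f|_{\cM^*}$, except possibly its center $[A]$.
For small $t>0$ these charts cover $\cM_{tf}$. We apply Lemmas \ref{kur}
and \ref{sf} in each.

\medskip\noindent
{\sc Case 1:} $A$ is reducible but not singular.

Here $H=0$, so the chart contains one point $[B]$ of $\cM_{tf}$, and it
is regular. If $A=\Th$, then $B=\Th$, which is not counted. Otherwise $B$
is reducible, and both summands of its term in \eqref{tau} are zero.

\medskip\noindent
{\sc Case 2:} $A$ is singular.

By Proposition \ref{effect}, the chart contains one point $[B]$ of
$\cM_{tf}$. It is reducible and regular, with $SF_{\CC^2}(A,B)=-2$. Since
$\dim H^1_A(\Si;\CC^2)=4$, its term in \eqref{tau} is zero.

\medskip\noindent
{\sc Case 3:} $A$ is irreducible.

Here $\Ga$ acts trivially. By Theorem \ref{normal}(i), $g_t=t\rho_t$, and
$\rho_t$ converges in $C^2$ to the Morse function $f|_{\cM^*}$ as
$t\to0$. If $[A]$ is not a critical point of this function, the chart
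contains no point of $\cM_{tf}$. If it is a critical point of index $i$,
the chart contains one point $[B]$, which is irreducible and regular. By
Proposition \ref{even}, its sign is $(-1)^{SF(\Th,A)-i}=(-1)^i$.

\medskip
Thus $tf$ may be used in \eqref{tau}, and a component $C$ contributes
\begin{equation}\label{count}
\sum(-1)^{\ind_{[A]}f},
\end{equation}
summed over the critical points of $f$ on $C\cap\cM^*$. For an isolated
reducible orbit the sum is empty. If $C\subset\cM^*$, then $C$ is a
closed manifold and the sum is $\chi(C)$.

Otherwise $C$ contains one singular orbit. By Corollary \ref{structure},
taking $(y_1,y_2)$ as coordinates there makes $C$ a closed smooth
surface. On the punctured disk $\partial f/\partial y_1>0$, so we can use
a cutoff function to interpolate between $df$ and $dy_1$ without creating
zeros. This gives a smooth 1-form on all of $C$ with the same zeros and
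indices as $df$ has on $C\cap\cM^*$. By the Poincar\'e-Hopf theorem,
\eqref{count} equals $\chi(C)$.
\end{proof}

\subsection{Concluding remarks}

Summing over the components gives
$$\tau_{SU(3)}(\Si(p,q,r))=\chi\big(\overline{\cM^*}\big),$$
the Euler characteristic of the closure of the irreducible stratum. To
obtain numerical values one must also count the components of each type.
That separate, combinatorial problem is solved in \cite[\S6]{BHK2}.

\end{document}
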